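\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cH}{\mathfrak c_H}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\,\mathrm d}

\title{Sharp large deviations of the truncated variation\\ for the sample paths of fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The truncated variation at the level $c$ of a fractional Brownian motion on $[0,S]$ is typically close to $\cH cT$, where $H$ is the Hurst parameter and $T=Sc^{-1/H}$ is large. We determine, for every $H\in(0,1)$, how unlikely other values are. For $0<x<\cH$, the probability that it does not exceed $xcT$ equals $T^{-1/2-\theta}e^{-I(x)T}$ up to constant factors, where $\theta=0$ for $H\le1/2$ and $\theta=(2H-1)^2/8$ for $H>1/2$. Thus the classical prefactor of Bahadur and Rao survives for rough paths and changes under long memory. For $x>\cH$ we find the exact logarithmic asymptotics of the upper tail. Its speed is $T$ for $H\le1/2$ and $T^{2-2H}$ for $H>1/2$. The main step shows that, for $H>1/2$, penalizing the truncated variation lowers the growth exponent of the path, although the penalty is nowhere strictly convex.
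\end{abstract}

\noindent\emph{Keywords:} fractional Brownian motion; large deviations; log-concave measures; long memory; truncated variation.

\section{Introduction}

Let $f$ be a real continuous function on a compact interval $J$ and let $c\ge0$. The truncated variation of $f$ at the level $c$ is
\begin{equation}\label{def}
\TV^c(f,J)=\sup_n\ \sup_{t_0<\dots<t_n\text{ in }J}\ \sum_{i=1}^n\bigl(|f(t_i)-f(t_{i-1})|-c\bigr)_+ .
\end{equation}
For $c=0$ this is the total variation $\TV(f,J)$. For $c>0$ it is finite, and it equals the least total variation of a function within uniform distance $c/2$ from $f$ (\L ochowski \cite{L13}). It is also the integral over $z$ of the number of crossings of $[z,z+c]$ by $f$ (\L ochowski \cite{L17}). We write $\TV^c(f,S)$ when $J=[0,S]$.

Let $W_H$ be a fractional Brownian motion, $\E|W_H(t)-W_H(s)|^2=|t-s|^{2H}$. By self-similarity,
\begin{equation}\label{scaling}
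\TV^c(W_H,S)\overset{d}{=}c\,V_T,\qquad\text{where } V_T=\TV^1(W_H,T),\quad T=Sc^{-1/H}.
\end{equation}
Small levels and long times are therefore the same regime. As $T\to\infty$, the ratio $V_T/T$ converges to the constant
\[
\cH=\lim_{T\to\infty}\E V_T/T\in(0,\infty);
\]
see Picard \cite{P08} and Das, \L ochowski, Matsuda and Perkowski \cite{DLMP}.

The study of the tails of $V_T$ was started by Bednorz and \L ochowski \cite{BL15}, who proved by chaining that
\begin{equation}\label{BL}
\P\bigl(V_T\ge T(A_H+B_Hu)\bigr)\le C_H\exp(-u^{2H}),\qquad u>0.
\end{equation}
A second proof, by moments, is given in \cite{BL16}. The right-hand side of \eqref{BL} does not decrease with $T$, and the inequality is silent about deviations below the mean. Much more is known for $H=1/2$, thanks to the Markov property. In that case there are Gaussian concentration \cite{BL15}, a central limit theorem \cite{LM}, and an exact representation through a subordinator (Mi\l o\'s \cite{M13}).

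In this paper we describe both tails of $V_T/T$ for all $H$. Our main result (Theorem \ref{lower}) states that
\begin{equation}\label{main}
\P(V_T\le xT)\asymp T^{-1/2-\theta_H}e^{-I_H^-(x)T},\qquad 0<x<\cH,\qquad
\theta_H=\begin{cases}0,&H\le1/2,\\ (2H-1)^2/8,&H>1/2.\end{cases}
\end{equation}
Here $I_H^-(x)\in(0,\infty)$, and $\asymp$ means that the ratio of the two sides stays between positive constants for $T\ge1$. For the upper tail we prove (Theorem \ref{upper}) that
\begin{equation}\label{mainup}
\log\P(V_T\ge xT)\sim-I_H^+(x)\,T^{\min\{1,\,2-2H\}},\qquad x>\cH,
\end{equation}
with $I_H^+(x)\in(0,\infty)$. For $H>1/2$ the rate $I_H^+$ solves a variational problem over drifts, and the two tails have different speeds. We are not aware of an earlier identification of either exponential rate for $H\ne1/2$. We do not prove that the ratio in \eqref{main} converges, and \eqref{mainup} is obtained only on the logarithmic scale.

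For sums of independent variables, \eqref{main} with $\theta_H=0$ is the order found by Bahadur and Ranga Rao \cite{BR}. For stationary Gaussian sequences with continuous spectral density, logarithmic asymptotics go back to Donsker and Varadhan \cite{DV}. Sharp asymptotics are known for quadratic forms (Bercu, Gamboa and Lavielle \cite{BGL}), where the Laplace transform is a determinant. The truncated variation has no such formula, but the quadratic case explains $\theta_H$. The fractional noise has spectral density proportional to $|\omega|^{1-2H}$, and a quadratic penalty on the noise leads to a determinant with the symbol $1+\lambda|\omega|^{1-2H}$. This symbol has a Fisher--Hartwig singularity at the origin exactly when $H>1/2$; see \cite{BS}.

Our task is thus to show that, at large scales, the penalty $\lambda V_T$ behaves enough like a quadratic one. For $H<1/2$ we show that a slow drift has an almost quadratic cost (Lemma \ref{response}). For $H>1/2$ we show that the penalized path grows with an exponent smaller than $H$ (Lemma \ref{screen}). The second statement is the harder one, because the truncated variation of a polygonal path is piecewise linear and has no strict convexity to use.

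Several ideas are borrowed. Comparison with the Riemann--Liouville process and subadditivity come from Li and Linde \cite{LL}. Absorbing the remote past into a Cameron--Martin shift comes from Chen, Li, Rosi\'nski and Shao \cite{CLRS}. Integrating out a part of a Gaussian field in order to gain convexity is used for gradient interfaces by Cotar, Deuschel and M\"uller \cite{CDM}. Our use of Gaussian isoperimetry for the upper tail follows Ledoux \cite{Led} and Cass, Litterer and Lyons \cite{CLL}.

The paper is organized in this way. Section \ref{s2} studies the penalized measure and gives the order of the Laplace transform of $V_T$. Section \ref{s3} inverts this transform and proves \eqref{main}. Section \ref{s4} treats the upper tail.

\begin{remark}
The letter $C$ denotes a finite positive constant which may change from line to line. In Sections \ref{s2} and \ref{s3} the parameter $\lambda$ ranges over a fixed compact subset of $(0,\infty)$. Unless stated otherwise, $C$ depends only on $H$ and on this set. In particular, it never depends on $T$.
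\end{remark}

\section{The tilting approach}\label{s2}

The following theorem is the basis of \eqref{main}.

\begin{theorem}\label{laplace}
For every $H\in(0,1)$ there is a function $\psi=\psi_H$ on $(0,\infty)$ such that
\[
C^{-1}T^{-\theta_H}e^{-\psi(\lambda)T}\le\E e^{-\lambda V_T}\le C\,T^{-\theta_H}e^{-\psi(\lambda)T},\qquad T\ge1.
\]
The function $\psi$ is concave and differentiable, and $\psi'$ is a locally bi-Lipschitz decreasing bijection of $(0,\infty)$ onto $(0,\cH)$.
\end{theorem}

We first record some deterministic facts (Lemma \ref{path}) and introduce the tilted measure. Under this measure, large oscillations cut the path into pieces which contribute separately (Lemmas \ref{energy} and \ref{local}). This yields a lower bound for the variance (Lemma \ref{variance}) and the two large-scale estimates (Lemmas \ref{response} and \ref{screen}). With these we glue time intervals at a bounded cost (Lemmas \ref{cost} and \ref{glue}). Finally we compute the effect of the infinite past (Lemmas \ref{det} and \ref{past}).

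\subsection{Pathwise properties}

Put $V_J(f)=\TV^1(f,J)$, $V_T(f)=V_{[0,T]}(f)$ and $\osc(f,J)=\max_Jf-\min_Jf$.

\begin{lemma}\label{path}
\begin{enumerate}
\item[(i)] $\TV^c(f,J)$ is even in $f$ and jointly convex in $(f,c)$. Moreover,
\[
\TV^{c+c'}(f+g,J)\le\TV^c(f,J)+\TV^{c'}(g,J).
\]
In particular $|V_J(f+g)-V_J(f)|\le\TV(g,J)$. Also $V_J(f)\ge\osc(f,J)-1$.
\item[(ii)] For $s<u<t$ we have $0\le V_{[s,t]}(f)-V_{[s,u]}(f)-V_{[u,t]}(f)\le1$.
\item[(iii)] If $s\le a<b\le t$ and $\osc(f,[a,b])>1$, then
\[
V_{[s,t]}(f)=V_{[s,b]}(f)+V_{[a,t]}(f)-V_{[a,b]}(f).
\]
\item[(iv)] On polygonal paths with a fixed grid and increments $\xi\in\mathbb R^N$, the functional $V_J$ is piecewise linear in $\xi$. Where its gradient $\sigma(\xi)$ exists, it belongs to $\{-1,0,1\}^N$. If $\xi\le\xi'$ coordinatewise and both gradients exist, then $\sigma(\xi)\le\sigma(\xi')$.
\end{enumerate}
\end{lemma}

\begin{proof}
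Parts (i) and (ii) follow directly from \eqref{def}. For (iii) we use the representation of $V_J$ as an integrated number of crossings \cite[Theorem 1]{L17}. For every $z$ there is $\tau\in[a,b]$ with $f(\tau)\notin[z,z+1]$, and the number of crossings of $[z,z+1]$ is additive at such a time. Splitting all four intervals at $\tau$ and integrating in $z$ gives the identity.

In (iv) we have $V_J=\max_\sigma\{\sigma\cdot\xi-P(\sigma)\}$, where $\sigma\in\{-1,0,1\}^N$,
\[
P(\sigma)=\frac12\sum_{i=0}^N|\sigma_{i+1}-\sigma_i|,\qquad\sigma_0=\sigma_{N+1}=0 .
\]
The gradient exists when the maximizer is unique, and then equals it. Let $\sigma,\sigma'$ be the maximizers for $\xi\le\xi'$. Then
\[
P(\sigma\wedge\sigma')+P(\sigma\vee\sigma')\le P(\sigma)+P(\sigma'),\qquad
(\sigma\wedge\sigma')\cdot\xi+(\sigma\vee\sigma')\cdot\xi'\ge\sigma\cdot\xi+\sigma'\cdot\xi'.
\]
Hence $\sigma\wedge\sigma'$ is also a maximizer for $\xi$, and so it equals $\sigma$.
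\end{proof}

\subsection{The tilted measure}

Let $d=H-1/2$ and let $W,W'$ be independent Brownian motions. For a Borel set $D\subset(0,\infty)$ put
\[
R(t)=k\int_0^t(t-u)^d\dd W(u),\qquad Y_D(t)=k\int_D\bigl((t+z)^d-z^d\bigr)\dd W'(z).
\]
The constant $k=k_H$ is chosen so that $B=R+Y_{(0,\infty)}$ has the law of $W_H$. This is the Mandelbrot--Van Ness representation, and $R$ is the Riemann--Liouville process. The process $Y_D$ is smooth on $(0,\infty)$, and
\begin{equation}\label{Y}
\E Y_D'(t)^2\le Ct^{2H-2},\qquad\E Y_D''(t)^2\le Ct^{2H-4},\qquad\E\TV(Y_D,[0,t])\le Ct^H .
\end{equation}
Below, $X$ is any of the processes $R+Y_D$, and constants do not depend on $D$. Since $B$ is $X$ plus an independent centered process, a convex functional of $X$ has no larger mean than the same functional of $B$. In particular $\E V_J(X)\le C|J|$, by \eqref{BL} and Lemma \ref{path}(ii).

Let $\I v(t)=k\int_0^t(t-u)^dv(u)\dd u$ and $\mathcal H=\I L^2(0,\infty)$. For $h=\I v\in\mathcal H$ put $\|h\|=\|v\|_2$ and $W(h)=\int v\dd W$. Extend $h$ by zero to negative times. Then $\|h\|^2$ is a constant multiple of $\int|\omega|^{2d}|\widehat{h'}(\omega)|^2\dd\omega$, and Plancherel's identity gives
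\begin{equation}\label{norms}
\|h\|^2\le C\begin{cases}\|h\|_2^2+\|h''\|_2^2&\text{for every }H,\\ \|h'\|_2^2+\|h''\|_2^2&\text{for }H>1/2,\\ \|h'\|_1^2+\|h'\|_2^2&\text{for }H<1/2.\end{cases}
\end{equation}
We write $\|h\|_B$ for the Cameron--Martin norm of $B$. For $H>1/2$, the derivative of such an $h$ is a fractional integral of order $d$ of a function in $L^2(\mathbb R)$. Plancherel's identity and the Hardy--Littlewood inequality therefore give, for Borel sets $A$,
\begin{equation}\label{sob}
\iint\frac{|h'(a)-h'(b)|^2}{|a-b|^{1+2d}}\dd a\dd b\le C\|h\|_B^2,\qquad\int_A|h'|\le C|A|^H\|h\|_B .
\end{equation}

For a continuous function $m$ let $Z_T^X(m)=\E e^{-\lambda V_T(X+m)}$ and $Z_T^X=Z_T^X(0)$. The tilted measure $\mu=\mu_T^X$ is defined by
\[
\mathrm d\mu=e^{-\lambda V_T(X)}\dd\P/Z_T^X .
\]
Its density is an even log-concave function of the underlying Gaussian variables. Anderson's inequality \cite{And} gives
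\begin{equation}\label{anderson}
Z_T^X(m)\le Z_T^X .
\end{equation}
Harg\'e's inequality \cite{Har} says that an even log-concave change of a centered Gaussian measure does not increase the mean of a convex function. Thus
\begin{equation}\label{harge}
\E_\mu G\le\E G
\end{equation}
for nonnegative convex functions $G$ of these variables. We only use functions $G$ for which this follows from the finite-dimensional case by monotone approximation.

For $h\in\mathcal H$ the Cameron--Martin formula reads
\begin{equation}\label{CM}
\E_\mu F(X-h)=\E_\mu\bigl[F(X)e^{A_h}\bigr],\qquad A_h=-W(h)-\tfrac12\|h\|^2-\lambda\bigl(V_T(X+h)-V_T(X)\bigr).
\end{equation}
The same formula, Jensen's inequality and $\E_\mu W(h)=0$ give
\begin{equation}\label{jensen}
\log\frac{Z_T^X}{Z_T^X(m)}\le\frac12\|h\|^2+\lambda\E_\mu\bigl[V_T(X+m-h)-V_T(X)\bigr].
\end{equation}
Fix a smooth function $b\ge0$ with support in $(0,1)$ and maximum $1$.

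\begin{lemma}\label{energy}
For every interval $J\subset[0,T]$ we have $\mu(\osc(X,J)\le2)\le Ce^{-|J|/C}$.
\end{lemma}

\begin{proof}
Place $n=\lfloor|J|\rfloor$ translates $b_1,\dots,b_n$ of $b$ in $J$, with disjoint supports. For $A\subset\{1,\dots,n\}$ let $h_A=5\sum_{i\in A}b_i$. By \eqref{norms}, $\|h_A\|^2+\TV(h_A,[0,T])\le C|A|$.

The events $E_A=\{\osc(X-h_A,J)\le2\}$ are disjoint, and $E_\varnothing$ is symmetric. So \eqref{CM} and Jensen's inequality give $\mu(E_A)\ge e^{-C|A|}\mu(E_\varnothing)$. Summing over $A$, we get $1\ge(1+e^{-C})^n\mu(E_\varnothing)$.
\end{proof}

\subsection{Local Gaussian variables}\label{sloc}

Let $J_1,\dots,J_n\subset[0,T]$ be non-overlapping intervals of the same length $r\ge3$. Let $U_j$ be the central unit interval of $J_j$. We call the two remaining parts of $J_j$ its \emph{margins}. We use one of two profiles $e$:
\begin{itemize}
\item the bump $e=b$;
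\item only for $H>1/2$, a fixed smooth nondecreasing step $e$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.
\end{itemize}
Put $e_j=\epsilon_0e(\cdot-\min U_j)$. By \eqref{norms} we can fix $\epsilon_0=\epsilon_0(H)>0$ so that $\|\sum a_je_j\|^2\le\frac12\sum a_j^2$ for all real $a_j$. Hence the covariance of $\sum g_je_j$, with independent standard normal $g_j$, is at most half the covariance of $X$. We may therefore realize $X$ as
\[
X=\rho+\sum_{j=1}^ng_je_j ,
\]
where $\rho$ is a continuous centered Gaussian process independent of $(g_j)$. Its covariance lies between half the covariance of $X$ and the covariance of $X$. We define $\mu$ on this larger space by the same formula, so that \eqref{harge} still holds.

For $K\ge1$ let $E_j$ be the event that $\rho$ has oscillation greater than $1$ on both margins of $J_j$ and that $V_{U_j}(\rho)<K$. Put $v_j(g)=V_{J_j}(\rho+ge_j)$.

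\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] We have $\mu(E_j^c)\le Ce^{-r/C}+C/K$. For $H>1/2$ the last term may be replaced by $Ce^{-K^2/C}$.
\item[(ii)] On $E_j$ the difference $V_T(X)-v_j(g_j)$ does not depend on $g_j$. Under $\mu(\cdot\mid\rho)$ the variable $g_j$ is then independent of the other $g_i$, and has density proportional to $\exp(-g^2/2-\lambda v_j(g))$. Moreover,
\[
\Var_\mu(v_j(g_j)\mid\rho)\ge e^{-CK^2},\qquad1-\Var_\mu(g_j\mid\rho)\ge e^{-CK^2}\qquad\text{on }E_j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the margins $\rho$ and $X$ have the same increments, so Lemma \ref{energy} applies to them. By \eqref{harge}, $\E_\mu V_{U_j}(\rho)\le\E V_{U_j}(B)\le C$. If $H>1/2$, then $V_{U_j}$ is Lipschitz along the Cameron--Martin space by \eqref{sob}. Gaussian concentration gives $\E\exp(V_{U_j}(B)^2/C)\le C$. This functional is convex, so the bound passes to $\rho$ under $\mu$. Markov's inequality proves (i).

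The first two claims in (ii) follow by applying Lemma \ref{path}(iii) to the two margins. The function $v_j$ is convex and $C$-Lipschitz. On $E_j$, Lemma \ref{path}(i),(ii) gives
\[
v_j(g)-v_j(0)\ge V_{U_j}(\rho+ge_j)-K-2\ge\epsilon_0|g|-2K-4 .
\]
So for some $M\le CK$ we have $v_j'\ge\epsilon_0/2$ on $[M,\infty)$ and $v_j'\le-\epsilon_0/2$ on $(-\infty,-M]$. Each unit subinterval of $[-M-3,M+3]$ has conditional probability at least $e^{-CK^2}$.

Let $g,\tilde g$ be independent with this conditional law. Then $\Var v_j(g)=\frac12\E(v_j(g)-v_j(\tilde g))^2$. Integration by parts gives
\[
1-\Var g=\lambda\Cov(g,v_j'(g))=\tfrac\lambda2\,\E(g-\tilde g)\bigl(v_j'(g)-v_j'(\tilde g)\bigr).
\]
Both integrands are nonnegative. The first is bounded below when $g\in[M,M+1]$ and $\tilde g\in[M+2,M+3]$. The second is bounded below when $g,-\tilde g\in[M,M+1]$.
\end{proof}

\begin{lemma}\label{variance}
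For $T\ge C$ we have $\Var_\mu V_T(X)\ge T/C$.
\end{lemma}

\begin{proof}
Take $e=b$, fix $r$ and $K$ so that $\mu(E_j)\ge1/2$, and use $n=\lfloor T/r\rfloor$ intervals. Given $\rho$, the variables $v_j(g_j)$ for which $E_j$ occurs are independent summands of $V_T(X)$. They are also independent of the remaining part of $V_T(X)$. Hence
\[
\Var_\mu V_T(X)\ge\E_\mu\Var_\mu(V_T(X)\mid\rho)\ge\tfrac n2e^{-CK^2}.\qedhere
\]
\end{proof}

\subsection{The effect of a slow drift for $H<1/2$}

The Lipschitz bound in Lemma \ref{path}(i) is linear in the slope of a drift. On average the effect is almost quadratic.

\begin{lemma}\label{response}
Let $H<1/2$, $0<\eta<1$ and $\ell\ge1$. Let $h$ be absolutely continuous, with $h'$ supported in $[\ell/2,2\ell]$ and $|h'|\le a$. Then
\[
\E_\mu\bigl[V_T(X+h)-V_T(X)\bigr]\le C_\eta\bigl(\ell^{1+\eta}a^2+a/\ell\bigr).
\]
\end{lemma}

\begin{proof}
Put $r=\ell^\eta$. The left-hand side is at most $2\ell a$, which suffices if $\ell$ is bounded or $ar>1$. It vanishes if $T\le\ell/2$. We exclude these cases. For an interval $J$ write
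\[
\Delta_J=V_J(X+h)+V_J(X-h)-2V_J(X)\ge0 .
\]
By symmetry, we have to bound $\frac12\E_\mu\Delta_{[0,T]}$.

Divide $[0,T]$ into equal intervals of length between $r/2$ and $r$. Let $J_p,\dots,J_q$ be those which meet $[\ell/2,2\ell]$, together with one more on each side when it exists. Let $G$ be the event that $\osc(X,J_j)>2$ for all $p\le j\le q$. By Lemma \ref{energy}, $\mu(G^c)\le C_\eta\ell^{-2}$. So $G^c$ contributes at most $C_\eta a/\ell$.

On $G$ the three paths $X$, $X+h$, $X-h$ have oscillation greater than $1$ on each $J_j$, since $ar\le1$. For each of them Lemma \ref{path}(iii) gives
\[
V_T=\bigl[V_{[0,\max J_p]}-V_{J_p}\bigr]+\bigl[V_{[\min J_q,T]}-V_{J_q}\bigr]+\sum_{p\le j<q}V_{J_j\cup J_{j+1}}-\sum_{p<j<q}V_{J_j}.
\]
The two brackets are the same for all three paths, and $\Delta_{J_j}\ge0$. Hence $\Delta_{[0,T]}\le\sum_{p\le j<q}\Delta_{J_j\cup J_{j+1}}$ on $G$.

Fix $J=J_j\cup J_{j+1}$. Let $\tilde h(t)=\int_0^th'1_J$ and $F(f)=V_J(f+\tilde h)-V_J(f)$. Then $|F|\le2ra$, and $\|\tilde h\|\le Cra$ by \eqref{norms}. Also $\Delta_J=F(X)-F(X-\tilde h)$. Using \eqref{CM} and $\E_\mu e^{A_{\tilde h}}=1$, we get
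\[
\E_\mu\Delta_J\le2ra\,\E_\mu|1-e^{A_{\tilde h}}|=4ra\,\E_\mu(1-e^{A_{\tilde h}})_+\le4ra\,\E_\mu|A_{\tilde h}|\le C(ra)^2 .
\]
In the last step $\E_\mu|W(\tilde h)|\le\|\tilde h\|$ by \eqref{harge}. There are at most $C\ell/r$ such intervals $J$, and the lemma follows.
\end{proof}

\subsection{Loss of memory for $H>1/2$}

Inequality \eqref{harge} bounds the increments under $\mu$ with the exponent $H$. The next lemma improves the exponent.

\begin{lemma}\label{screen}
Let $H>1/2$. There is $\varepsilon\in(0,1/2)$, depending only on $H$ and the range of $\lambda$, such that
\[
\E_\mu\bigl(X(t)-X(s)\bigr)^2\le C(1+t-s)^{2H-2\varepsilon},\qquad0\le s<t\le T .
\]
\end{lemma}

\begin{proof}
Let $\ell=t-s$ and let $\eta>0$ be small. By \eqref{harge} we may assume that $\ell$ is large. Divide $[s,t]$ into equal intervals $J_1,\dots,J_n$ of length $r\in[\ell^\eta,2\ell^\eta]$. Apply the construction of Section \ref{sloc} with the step profile and $K^2=\eta\log\ell$. Lemma \ref{local}(i) gives
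\begin{equation}\label{bad}
\mu(E_j^c)\le C_\eta\ell^{-\eta/C}.
\end{equation}
The constants in the exponents, here and below, do not depend on $\eta$. By \eqref{harge}, $\E_\mu(\sum g_j)^2\le n\le\ell$. It therefore suffices to bound the variance of $L(\rho)$, where $L(f)=f(t)-f(s)$. This variable is centered by symmetry.

\emph{Step 1. Reduction to finite dimension.} Take a finite grid in $[0,T]$ containing $0$, $T$ and the endpoints of all $J_j$ and $U_j$. Replace $\rho$ and the $e_j$ by their polygonal interpolations, also in the definitions of $\mu$ and $E_j$. Along refining grids with vanishing mesh, the truncated variations and oscillations increase to their original values. Hence the densities of the tilted measures converge boundedly, and \eqref{bad} remains true, with a larger constant, for all fine grids. Lemma \ref{local}(ii) holds with the same proof. It is enough to obtain a bound which is uniform over fine grids.

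Now $\rho$ is a nondegenerate Gaussian vector. Let $\Pi$ be the quadratic form of its inverse covariance. The covariance of $\rho$ is dominated by that of $B$. So every polygonal $f$ with $f(0)=0$ interpolates some $h$ with $\|h\|_B^2\le\Pi(f)$.

Under $\mu$ the vector $\rho$ has density proportional to $e^{-\Pi/2-F}$, where
\[
F(\rho)=-\log\E_g\exp\Bigl(-\lambda V_T\bigl(\rho+\textstyle\sum g_je_j\bigr)\Bigr)
\]
and $\E_g$ integrates the standard normal variables $g_j$. The function $F$ is Lipschitz, and it is convex by Pr\'ekopa's theorem. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BrL} gives
\begin{equation}\label{brl}
\Var_\mu L(\rho)\le\E_\mu\sup_{f\ne0}\frac{L(f)^2}{\Pi(f)+\nabla^2F(\rho)(f,f)} .
\end{equation}
Here $\nabla^2F$ is the density of the absolutely continuous part of the distributional Hessian. This version follows from the smooth one by mollifying $F$. Indeed, the mollified Hessians are nonnegative and converge almost everywhere, and the supremum is bounded by a constant.

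\emph{Step 2. A lower bound for the Hessian.} Put $M_j(\rho)=\E_\mu[g_j\mid\rho]$. Translating $g_j$ in the integral defining $F$, we find
\[
\partial_{e_j}F=-M_j,\qquad\partial_{e_i}\partial_{e_j}F=\delta_{ij}-\Cov_\mu(g_i,g_j\mid\rho).
\]
The functions $M_j$ are Lipschitz, because $V_T$ is Lipschitz and $\Var_\mu(g_j\mid\rho)\le1$. For $w=\sum a_je_j$ we thus have, almost everywhere,
\[
0\le\nabla^2F(f-w,f-w)\le\nabla^2F(f,f)+2\sum a_j\partial_fM_j+\sum a_j^2 .
\]
The choice $a_j=-\partial_fM_j$ gives
\begin{equation}\label{hess}
\nabla^2F(f,f)\ge\sum_j(\partial_fM_j)^2 .
\end{equation}

\emph{Step 3. The terms in \eqref{hess} control local averages.} The set $E_j$ is open, and on it $M_j$ is the mean of the density in Lemma \ref{local}(ii). Let $\sigma_g$ be the gradient of $V_{J_j}$ at $\rho+ge_j$, regarded as a step function on $J_j$. Differentiating under the integral, for almost every $\rho\in E_j$ we obtain
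\[
-\partial_fM_j=\int_{J_j}\zeta_jf',\qquad\zeta_j(a)=\lambda\Cov_\mu\bigl(g_j,\sigma_{g_j}(a)\mid\rho\bigr).
\]
Since $e_j'\ge0$, Lemma \ref{path}(iv) shows that $\sigma_g(a)$ is nondecreasing in $g$. Hence $0\le\zeta_j\le\lambda$. Taking $f=e_j$ and using Lemma \ref{local}(ii), we get
\[
C\int_{J_j}\zeta_j\ge\int_{J_j}\zeta_je_j'=1-\Var_\mu(g_j\mid\rho)\ge\ell^{-C\eta}.
\]

Let $f$ interpolate $h$ as in Step 1, and put $u=h'$. The function $\zeta_j$ is constant on the cells of the grid, so $\int\zeta_jf'=\int\zeta_ju$. Let $\bar u_j$ be the average of $u$ over $J_j$, and let $[u]_j^2$ be the double integral in \eqref{sob} restricted to $J_j\times J_j$. The Cauchy--Schwarz inequality gives $\int_{J_j}|u-\bar u_j|\le r^H[u]_j$. Therefore
\[
|\bar u_j|\int_{J_j}\zeta_j\le|\partial_fM_j|+\lambda r^H[u]_j ,
\]
and consequently
\[
\Bigl|\int_{J_j}u\Bigr|\le C\ell^{C\eta}\bigl(|\partial_fM_j|+[u]_j\bigr)\qquad\text{on }E_j .
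\]

\emph{Step 4. Summation.} Let $A$ be the union of those $J_j$ for which $E_j$ fails. We sum the last inequality over the other intervals, of which there are at most $\ell$. On $A$ we use the second bound in \eqref{sob}. Together with \eqref{hess} and $\sum[u]_j^2\le C\Pi(f)$, this gives
\[
L(f)^2\le C\bigl(\ell^{1+C\eta}+|A|^{2H}\bigr)\bigl(\Pi(f)+\nabla^2F(f,f)\bigr).
\]
By \eqref{bad}, $\E_\mu|A|^{2H}\le\ell^{2H-1}\E_\mu|A|\le C_\eta\ell^{2H-\eta/C}$. So \eqref{brl} yields
\[
\Var_\mu L(\rho)\le C_\eta\bigl(\ell^{1+C\eta}+\ell^{2H-\eta/C}\bigr).
\]
Since $2H>1$, both exponents are smaller than $2H$ when $\eta$ is small.
\end{proof}

\subsection{Proof of the main estimate}

Fix a smooth $\chi\ge0$ with support in $[1/2,2]$ such that $\sum_{i\in\mathbb Z}\chi(t/2^i)=1$ for $t>0$. Sums over $\ell$ will run over $\ell=1,2,4,\dots$

For $H>1/2$ we need the kernel
\[
q(t,z)=\frac{\sin\pi d}{\pi}\,\frac{(z/t)^d}{t+z}.
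\]
The beta integral $\int_0^t(t-u)^{d-1}q(u,z)\dd u=(t+z)^{d-1}$ shows that
\begin{equation}\label{yD}
Y_D=\I y_D,\qquad y_D(t)=\int_Dq(t,z)\dd W'(z),\qquad\E y_D(t)^2\le\int_0^\infty q(t,z)^2\dd z=\frac Ct .
\end{equation}

\begin{lemma}\label{cost}
We have $Z_T^X(m)\ge e^{-C\mathcal C(m)}Z_T^X$, with $\mathcal C(m)$ defined as follows.
\begin{enumerate}
\item[(i)] If $H<1/2$ and $m$ is absolutely continuous, put $\eta=(1-2H)/4$, $a_\ell=\sup_{[\ell/2,2\ell]}|m'|$ and
\[
\mathcal C(m)=\TV(m,[0,1])+\sum_\ell\bigl(\ell^{1+2\eta}a_\ell^2+a_\ell/\ell\bigr).
\]
\item[(ii)] If $H>1/2$ and $m=\I y$, put
\[
\mathcal C(m)=1+\Bigl(\int_0^1|y|\Bigr)^2+\int_1^\infty y^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h_\ell(t)=\int_0^t\chi(u/\ell)m'(u)\dd u$. The function $m-\sum h_\ell$ has total variation at most $\TV(m,[0,1])$. Take weights $\alpha_\ell$ proportional to $\ell^{-\eta}$ with sum $1$. By convexity,
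\[
V_T(X+m)-V_T(X)\le\TV(m,[0,1])+\sum_\ell\alpha_\ell\bigl[V_T(X+h_\ell/\alpha_\ell)-V_T(X)\bigr].
\]
It remains to apply Lemma \ref{response} and \eqref{jensen} with $h=0$.

(ii) Let $m_0=\I(y1_{(0,1)})$ and $a=\int_0^1|y|$. Then $\TV(m_0,[0,3])\le Ca$, and $|m_0'(t)|+|m_0''(t)|\le Cat^{d-1}$ for $t\ge2$. Let $\chi_0$ be a smooth cutoff, equal to $0$ on $[0,2]$ and to $1$ on $[3,\infty)$. Put $h_0(t)=\int_0^t\chi_0m_0'$. Since $d<1/2$, \eqref{norms} gives $\|h_0\|\le Ca$. Now apply \eqref{jensen} with $h=h_0+\I(y1_{(1,\infty)})$. The function $m-h=m_0-h_0$ has total variation at most $Ca$.
\end{proof}

\begin{lemma}\label{glue}
There is $\psi(\lambda)\ge0$ such that $e^{-\psi(\lambda)T}\le Z_T^R\le Ce^{-\psi(\lambda)T}$ for all $T>0$. If $H\le1/2$, then also $Z_T^B\asymp Z_T^R$.
\end{lemma}

\begin{proof}
For $n>0$ write $R(n+t)-R(n)=\tilde R(t)+m(t)$. Here $\tilde R$ is a copy of $R$ independent of $W|_{[0,n]}$, and $m$ is the process $Y_{(0,n)}$ built from the Brownian motion $z\mapsto W(n)-W(n-z)$. By Lemma \ref{path}(ii), \eqref{anderson}, Lemma \ref{cost} and Jensen's inequality,
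\[
Z_n^RZ_T^R\exp\bigl(-\lambda-C\,\E_{\mu_n^R}\mathcal C(m)\bigr)\le Z_{n+T}^R\le Z_n^RZ_T^R .
\]
For $H=1/2$ we have $m=0$, and the term with $\mathcal C$ is absent. We claim that $\E_{\mu_n^R}\mathcal C(m)\le C$ in the other cases. Then $\log Z_T^R$ is subadditive and $\log Z_T^R-C$ is superadditive, which proves the first assertion.

Let $H<1/2$. By \eqref{Y}, $\E a_\ell^2\le C\ell^{2H-2}$ for every process $Y_D$. Since $2H-1+2\eta<0$, we get $\E\mathcal C(Y_D)\le C$. The functional $\mathcal C$ is convex, so the claim follows from \eqref{harge}. The same bound, with \eqref{anderson} and Jensen's inequality, gives
\[
Z_T^R\ge Z_T^B=\E Z_T^R(Y_{(0,\infty)})\ge Z_T^R/C .
\]

Let $H>1/2$ and write $m=\I y$ as in \eqref{yD}. The term $(\int_0^1|y|)^2$ is controlled by \eqref{harge} and \eqref{yD}. For the other term we express $y$ through the path. We have
\[
\int_0^z(t+v)^{-d-1}(z-v)^{d-1}\dd v=\frac{(z/t)^d}{d\,(t+z)} .
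\]
Hence $y(t)$ is a constant multiple of
\[
\int_0^n(t+n-u)^{-d-1}\dd R(u)=\frac{R(n)}{(t+n)^{d+1}}+(d+1)\int_0^n\frac{R(n)-R(n-v)}{(t+v)^{d+2}}\dd v .
\]
Lemma \ref{screen} and Minkowski's inequality give $\E_{\mu_n^R}y(t)^2\le Ct^{-1-2\varepsilon}$ for $t\ge1$. This is integrable, and the claim follows.
\end{proof}

It remains to compare $B$ with $R$ when $H>1/2$. Let $Q_T\colon L^2(1,\infty)\to L^2(0,T)$ be the operator with kernel $q(t,z)$. It is a Hilbert--Schmidt operator, since $2d<1$.

\begin{lemma}\label{det}
For $H>1/2$ and $T\ge1$ we have $\det(1+Q_TQ_T^*)\asymp T^{d^2}$. The operator norms of $Q_T$ are bounded uniformly in $T$.
\end{lemma}

\begin{proof}
In the variables $\tau=\log t$ and $\tau'=\log z$, after the usual unitary change, the kernel becomes $\alpha(\tau-\tau')$, where
\[
\alpha(v)=\frac{\sin\pi d}{\pi}\,\frac{e^{-dv}}{2\cosh(v/2)},\qquad|\hat\alpha(\omega)|^2=\frac{\sin^2\pi d}{\cosh^2\pi\omega-\sin^2\pi d}.
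\]
The function $\alpha$ decays exponentially, which bounds the norms.

The domain of the kernel is $\tau<\log T$, $\tau'>0$. We delete the rows $\tau<0$ and then add the columns $\tau'<0$. These two parts have bounded Hilbert--Schmidt norms. The first operation subtracts a nonnegative operator of bounded trace from $Q_T^*Q_T$, and the second adds one to $Q_TQ_T^*$. Since $\det(1+QQ^*)=\det(1+Q^*Q)$, the logarithm of the determinant changes by a bounded amount.

We arrive at the convolution operator with symbol $|\hat\alpha|^2$, truncated to $(0,\log T)$. Its kernel is continuous and decays exponentially, and its symbol is nonnegative and integrable. By the Kac--Akhiezer formula (\cite{Kac}, \cite[Chapter 10]{BS}), the logarithm of the determinant is $\beta(d)\log T+O(1)$, where
\[
\beta(d)=\frac1{2\pi}\int_{\mathbb R}\log\bigl(1+|\hat\alpha(\omega)|^2\bigr)\dd\omega=-\frac1{2\pi}\int_{\mathbb R}\log\Bigl(1-\frac{\sin^2\pi d}{\cosh^2\pi\omega}\Bigr)\dd\omega .
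\]
Finally, $\beta(0)=0$ and
\[
\beta'(d)=\int_{\mathbb R}\frac{\sin2\pi d}{\cosh2\pi\omega+\cos2\pi d}\dd\omega=2d .\qedhere
\]
\end{proof}

\begin{lemma}\label{past}
For $H>1/2$ and $T\ge1$ we have $Z_T^B\asymp T^{-d^2/2}Z_T^R$.
\end{lemma}

\begin{proof}
Let $X=R+Y_{(1,\infty)}$. For $t\ge1$ we have $\E y_{(0,1)}(t)^2\le Ct^{-2-2d}$, so $\E\mathcal C(Y_{(0,1)})\le C$. By \eqref{anderson} and Lemma \ref{cost}, $Z_T^B=\E Z_T^X(Y_{(0,1)})\asymp Z_T^X$.

By \eqref{yD}, $X(t)=k\int_0^t(t-u)^d\dd\Xi(u)$ with $\Xi(t)=W(t)+\int_0^ty_{(1,\infty)}$. Averaging the Cameron--Martin density over $y_{(1,\infty)}$, we find that the law of $\Xi$ on $[0,T]$ has density $N_Te^{\mathcal Q}$ with respect to the Wiener measure. Here
\[
N_T=\det(1+Q_TQ_T^*)^{-1/2},\qquad\mathcal Q=\tfrac12\bigl\langle\phi,(1+Q_T^*Q_T)^{-1}\phi\bigr\rangle,\qquad\phi(z)=\int_0^Tq(t,z)\dd\Xi(t).
\]
With $\mu=\mu_T^X$, it follows that $N_TZ_T^R=Z_T^X\,\E_\mu e^{-\mathcal Q}$. Since $0\le\mathcal Q\le\frac12\int_1^\infty\phi^2$, Jensen's inequality and Lemma \ref{det} reduce the lemma to the bound
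\begin{equation}\label{phi}
\E_\mu\int_1^\infty\phi(z)^2\dd z\le C .
\end{equation}

Write $\phi=\phi_*+\sum_{\ell\le T/2}\phi_\ell$, where $\phi_\ell$ is defined with the kernel $\chi(t/\ell)q(t,z)$. The kernel of $\phi_*$ is at most $q$ and vanishes unless $t\in[0,1]\cup[T/4,T]$. So its Hilbert--Schmidt norm is bounded. Under $\P$ the noise $\mathrm d\Xi$ has the bounded covariance $1+Q_TQ_T^*$. Thus \eqref{harge} gives \eqref{phi} for $\phi_*$.

Fix $\ell$ and $z$, and put $p(t)=\chi(t/\ell)q(t,z)$. Then $|p''|\le C\ell^{-2}q(\ell,z)$. Fractional integration by parts shows that $\phi_\ell(z)$ is a constant multiple of $\int_0^{2\ell}\tilde p\dd X=-\int_0^{2\ell}\tilde p'(t)X(t)\dd t$, where
\[
\tilde p(t)=\int_t^{\infty}(v-t)^{-d}p'(v)\dd v,\qquad|\tilde p'(t)|\le C\ell^{-1-d}q(\ell,z)\quad(0\le t\le2\ell).
\]
By Lemma \ref{screen}, $\E_\mu\phi_\ell(z)^2\le C\ell^{1-2\varepsilon}q(\ell,z)^2$. Then \eqref{yD} gives $\E_\mu\int\phi_\ell^2\le C\ell^{-2\varepsilon}$. Minkowski's inequality over dyadic $\ell$ proves \eqref{phi}.
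\end{proof}

\begin{proof}[Proof of Theorem \ref{laplace}]
The two-sided estimate follows from Lemmas \ref{glue} and \ref{past}. We turn to the properties of $\psi$.

The second derivative of $\log Z_T^R$ in $\lambda$ is $\Var_\mu V_T(R)$. By Lemma \ref{variance}, locally $\psi''\le-1/C$ in the sense of distributions.

For the opposite bound we vary the level. By Lemma \ref{path}(i) and Pr\'ekopa's theorem, $c\mapsto\log\E\exp(-\TV^c(B,S))$ is concave. Divide by $-S$, use \eqref{scaling} and let $S\to\infty$. We find that $c\mapsto c^{-1/H}\psi(c)$ is convex. Thus $\psi$ is the product of a convex function and a smooth positive function, and so locally $\psi''\ge-C$. Hence $\psi'$ exists and is decreasing and locally bi-Lipschitz.

The small ball estimate $\P(\osc(B,[0,T])\le1)\ge e^{-CT}$, $T\ge1$, of Monrad and Rootz\'en \cite{MR} shows that $\psi$ is bounded on $(0,\infty)$. Since $\psi$ is nondecreasing and concave, $\psi'(\infty)=0$.

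Jensen's inequality gives $\psi(\lambda)\le\lambda\cH$. Lemma \ref{glue} gives $\psi(\lambda)\ge-T^{-1}\log Z_T^R$ for every $T$. Dividing by $\lambda$, letting $\lambda\downarrow0$ and using \eqref{Y}, we obtain
\[
\cH\ge\psi'(0+)\ge\E V_T(R)/T\ge\E V_T/T-CT^{H-1}.
\]
Letting $T\to\infty$ gives $\psi'(0+)=\cH$.
\end{proof}

\section{Application to the lower tail}\label{s3}

A sharp inversion of a Laplace transform usually requires a local limit theorem. Here its role is played by the log-concavity of the distribution function of $V_T$. Put
\[
I_H^-(x)=\sup_{\lambda>0}\bigl(\psi_H(\lambda)-\lambda x\bigr).
\]
By Theorem \ref{laplace}, this function is finite, positive, strictly convex and continuously differentiable on $(0,\cH)$.

\begin{theorem}\label{lower}
Let $H\in(0,1)$ and $0<x<\cH$. For all $S,c>0$ with $T=Sc^{-1/H}\ge1$,
\[
C^{-1}T^{-1/2-\theta_H}e^{-I_H^-(x)T}\le\P\bigl(\TV^c(W_H,S)\le x\,c^{(H-1)/H}S\bigr)\le C\,T^{-1/2-\theta_H}e^{-I_H^-(x)T}.
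\]
The constant $C=C(H,x)$ is bounded for $x$ in compact subsets of $(0,\cH)$.
\end{theorem}

\begin{proof}
By \eqref{scaling}, the probability equals $\P(V_T\le xT)$. We may assume that $T$ is large, since $\P(V_T=0)$ is positive and nonincreasing in $T$. Choose $\lambda$ with $\psi'(\lambda)=x$, and put $Z(\lambda)=\E e^{-\lambda V_T}$.

The set $\{(f,v):V_T(f)\le v\}$ is convex. So $v\mapsto\P(V_T\le v)$ is log-concave, and
\[
p(v)=\lambda e^{-\lambda v}\,\P(V_T\le v)/Z(\lambda)
\]
is a log-concave probability density. By Theorem \ref{laplace}, it suffices to show that $p(xT)\asymp T^{-1/2}$.

Let $\xi$ have density $p$, and let $U=(\xi-xT)/\sqrt T$. For $|u|\le\lambda\sqrt T/2$ and $\lambda'=\lambda-u/\sqrt T$, Theorem \ref{laplace} gives
\[
\E e^{uU}=\frac{\lambda Z(\lambda')}{\lambda'Z(\lambda)}e^{-ux\sqrt T}\asymp\exp\Bigl(T\bigl[\psi(\lambda)-\psi(\lambda')-\psi'(\lambda)(\lambda-\lambda')\bigr]\Bigr).
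\]
Since $\psi'$ is locally bi-Lipschitz, we obtain
\begin{equation}\label{mgf}
C^{-1}e^{u^2/C}\le\E e^{uU}\le Ce^{Cu^2}.
\end{equation}
Fix $u>0$, independent of $T$, so large that the left-hand side is at least $2e^u$. Then $\E[e^{uU};U>1]\ge1$. The Cauchy--Schwarz inequality gives $\P(U>1)\ge1/\E e^{2uU}\ge1/C$. In the same way, $\P(U<-1)\ge1/C$.

By \eqref{mgf} the tails of $U$ are uniformly small. So the density of $U$ is at least $1/C$ at some positive point and at some negative point. By log-concavity, it is at least $1/C$ at $0$.

We also have $\Var U\ge1/C$. A log-concave density on the line is bounded by a universal multiple of the inverse of its standard deviation. Hence the density of $U$ at $0$ is at most $C$. This density equals $\sqrt T\,p(xT)$, and the proof is complete.
\end{proof}

\section{Large deviations of the upper tail}\label{s4}

For $H\le1/2$ a large value of $V_T$ is produced by local changes all along the path. For $H>1/2$ it is cheaper to add a macroscopic drift. To describe its effect, define
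\[
\gamma_H(a)=\lim_{T\to\infty}T^{-1}\E V_T(B+a\,\mathrm{id}),\qquad a\in\mathbb R,
\]
where $\mathrm{id}(t)=t$. The limit exists by Lemma \ref{path}(ii). The function $\gamma_H$ is even, convex and $1$-Lipschitz, with $\gamma_H(0)=\cH$ and $\gamma_H(a)\ge|a|$.

\begin{theorem}\label{upper}
Let $x>\cH$.
\begin{enumerate}
\item[(i)] If $H\le1/2$, then $\Lambda(\lambda)=\lim_{T\to\infty}T^{-1}\log\E e^{\lambda V_T}$ exists and is finite for all $\lambda\ge0$. Moreover,
\[
\lim_{T\to\infty}T^{-1}\log\P(V_T\ge xT)=-I_H^+(x),\qquad I_H^+(x)=\sup_{\lambda\ge0}\bigl(\lambda x-\Lambda(\lambda)\bigr).
\]
\item[(ii)] If $H>1/2$, then
\[
\lim_{T\to\infty}T^{2H-2}\log\P(V_T\ge xT)=-I_H^+(x),\qquad I_H^+(x)=\min\Bigl\{\tfrac12\|h\|_B^2:\int_0^1\gamma_H(h'(t))\dd t\ge x\Bigr\}.
\]
Here $h$ ranges over the Cameron--Martin space of $B$ on $[0,1]$.
\end{enumerate}
In both cases $0<I_H^+(x)<\infty$.
\end{theorem}

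We use Borell's inequality \cite{Bor} in the following form. If $\P(B\in A)\ge1/2$, then with probability at least $1-e^{-u^2/2}$ the path $B$ belongs to $A+\{h:\|h\|_B\le u\}$.

\begin{lemma}\label{moments}
If $H\le1/2$, then $\E e^{\lambda V_L}<\infty$ for all $\lambda,L>0$.
\end{lemma}

\begin{proof}
Increments of $B$ over non-overlapping subintervals of $[0,L]$ are nonpositively correlated, and each has nonnegative covariance with $B(L)$. So their covariance matrix is diagonally dominant. A signed sum of $n$ such increments therefore has variance at most $2L^{2H}n^{1-2H}$. Consequently
\[
\TV^{1/2}(h,L)\le\sup_{n\ge0}\bigl(\sqrt2\,L^Hn^{1/2-H}\|h\|_B-n/2\bigr)\le C_L\|h\|_B^{p},\qquad p=\frac2{1+2H}<2 .
\]
Apply Borell's inequality to $A=\{f:\TV^{1/2}(f,L)\le M\}$ with $M$ large. By Lemma \ref{path}(i), $\P(V_L>M+C_Lu^p)\le e^{-u^2/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(i)]
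We approximate $V_T$ by sums of independent variables. Write $B(t)=\int(\kappa(t-u)-\kappa(-u))\dd W(u)$, with a two-sided $W$ and $\kappa(z)=kz^d1_{z>0}$. For $w\ge1$ define $B^w$ by the same formula with $\kappa(z\wedge w)$. It has stationary increments, and they are independent over intervals at distance at least $w$.

The difference $G=B-B^w$ vanishes for $H=1/2$. For $H<1/2$ its derivative is the moving average of the noise with kernel $\kappa'1_{(w,\infty)}$. This kernel has $L^2$ norm $Cw^{H-1}$ and $L^1$ norm $kw^d$. So $\TV(G,[0,T])$ has mean at most $CTw^{H-1}$, and it is a Lipschitz function of the noise with constant $k\sqrt T\,w^d$. By Gaussian concentration,
\[
T^{-1}\log\E e^{\lambda\TV(G,[0,T])}\le C\bigl(\lambda w^{H-1}+\lambda^2w^{2d}\bigr),
\]
which tends to $0$ as $w\to\infty$.

Divide $[0,T]$ into alternating intervals of lengths $L\ge w$ and $w$, and a remainder of length less than $L+w$. Let $S_T$ be the sum of $V_J(B^w)$ over the long intervals. Its terms are independent and identically distributed. By Lemma \ref{moments} and the bound above, they have all exponential moments. The same is true for the sum over the short intervals.

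By Lemma \ref{path}(i),(ii), $|V_T-S_T|$ is bounded by the sum of $\TV(G,[0,T])$, the contributions of the short intervals and of the remainder, and $2T/L+2$. We choose first $w=w_n$ and then $L=L_n$ large. H\"older's inequality then gives sums $S_T^n$ with
\begin{equation}\label{approx}
\limsup_{T\to\infty}T^{-1}\log\E e^{\lambda|V_T-S_T^n|}\le\lambda/n,\qquad0\le\lambda\le n .
\end{equation}
Indeed, it is enough to arrange this for $\lambda=n$ and to use Jensen's inequality.

Let $\Lambda_n(\lambda)=\lim T^{-1}\log\E e^{\lambda S_T^n}$. Let $\overline\Lambda$ and $\underline\Lambda$ be the upper and lower limits of $T^{-1}\log\E e^{\lambda V_T}$. For $p>1$ and $n$ large, H\"older's inequality and \eqref{approx} give
\[
\overline\Lambda(\lambda)\le p^{-1}\Lambda_n(p\lambda)+\lambda/n,\qquad\Lambda_n(\lambda)\le p^{-1}\underline\Lambda(p\lambda)+\lambda/n .
\]
So $\overline\Lambda$ is finite and convex. Letting $n\to\infty$ and then $p\downarrow1$, we see that $\Lambda=\overline\Lambda=\underline\Lambda$ and that $\Lambda_n\to\Lambda$ locally uniformly. By \eqref{approx}, $\Lambda_n'(0)\le\cH+1/n$. The first inequality then gives $\Lambda'(0+)\le\cH$, and so $I_H^+(x)>0$.

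Next let $h=a\sum_{0\le i\le T-1}b(\cdot-i)$. By \eqref{norms}, $\|h\|^2\le Ca^2T$. By Lemma \ref{path}(i), $V_T(B+h)\ge(a-2)\lfloor T\rfloor-V_T$. The Cameron--Martin formula and Jensen's inequality give $\Lambda(\lambda)\ge\lambda(a-2-\cH)-Ca^2$ for every $a>0$. Thus $\Lambda(\lambda)/\lambda\to\infty$. It follows that $I_H^+$ is finite and continuous, and that $I_n(x)=\sup_{\lambda\ge0}(\lambda x-\Lambda_n(\lambda))$ converges to $I_H^+(x)$.

The upper bound for $\P(V_T\ge xT)$ is now Chebyshev's inequality. For the lower bound, fix $\delta>0$ and write
\[
\P(V_T\ge xT)\ge\P\bigl(S_T^n\ge(x+\delta)T\bigr)-\P\bigl(|V_T-S_T^n|>\delta T\bigr).
\]
By Cram\'er's theorem \cite[Corollary 2.2.19]{DZ}, the first term is at least $\exp(-I_n(x+2\delta)T-o(T))$. By \eqref{approx}, the second is at most $\exp((1-n\delta)T+o(T))$, which is negligible for large $n$. We let $n\to\infty$ and then $\delta\downarrow0$.
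\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}(ii)]
For an absolutely continuous $h$ on $[0,1]$ with $h(0)=0$, put $h_T(t)=Th(t/T)$ and $\Phi(h)=\int_0^1\gamma_H(h')$. By self-similarity, $\|h_T\|_B=T^{1-H}\|h\|_B$. We first show that, for every $\beta>0$,
\begin{equation}\label{ulln}
\sup_{\|h\|_B\le\beta}\bigl|T^{-1}V_T(B+h_T)-\Phi(h)\bigr|\to0\qquad\text{in probability.}
\end{equation}
By \eqref{sob} and the Gaussian Poincar\'e inequality, $\Var V_T(B+a\,\mathrm{id})\le CT^{2H}=o(T^2)$. This gives the convergence for a single linear $h$. Lemma \ref{path}(ii) extends it to piecewise linear $h$. Both $T^{-1}V_T(B+h_T)$ and $\Phi(h)$ are $1$-Lipschitz for the norm $\int_0^1|h'|$. By \eqref{sob} and Rellich's theorem, the ball $\{\|h\|_B\le\beta\}$ is compact for this norm. A finite net of piecewise linear functions now yields \eqref{ulln}.

Let $\Gamma(\beta)=\max_{\|h\|_B\le\beta}\Phi(h)$. This function is convex, nondecreasing and unbounded, and $\Gamma(0)=\cH$. So there is $\beta_x>0$ such that $\Gamma(\beta)<x$ for $\beta<\beta_x$ and $\Gamma(\beta)>x$ for $\beta>\beta_x$. Clearly $I_H^+(x)=\beta_x^2/2$.

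Let $\beta<\beta_x$. By \eqref{ulln}, the set of paths $f$ with $\sup_{\|h\|_B\le\beta}V_T(f+h_T)<xT$ has probability tending to $1$. For large $T$, Borell's inequality gives
\[
\P(V_T\ge xT)\le\exp\bigl(-\tfrac12\beta^2T^{2-2H}\bigr).
\]

Let $\beta>\beta_x$, and choose $h$ with $\|h\|_B\le\beta$ and $\Phi(h)>x$. By \eqref{ulln}, $\P(V_T(B+h_T)\ge xT)\to1$. The Gaussian term in the Cameron--Martin density is at most $2\|h_T\|_B$ with probability at least $3/4$. Hence, for large $T$,
\[
\P(V_T\ge xT)\ge\tfrac12\exp\bigl(-\tfrac12\beta^2T^{2-2H}-2\beta T^{1-H}\bigr).
\]
Letting $\beta\to\beta_x$ in both bounds completes the proof.
\end{proof}

\end{document}
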